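\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Uniqueness Sets for the Radon Transform]{Uniqueness Sets for the
Radon Transform and the Interior Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We describe all open sets of lines in the plane on which the Radon
transform determines a compactly supported distribution. Such a set fails
to do so precisely when it misses the spectrum of a linear pencil of
bounded self-adjoint operators. We then study the interior problem in
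$\R^m$, in which a function supported in a convex body $D$ is to be
recovered from its integrals over the hyperplanes meeting a smaller convex
body $K$. The classical examples of non-uniqueness need an ellipsoid
between $K$ and $D$. Such an ellipsoid is necessary in the plane. We prove
that it is also necessary for origin-symmetric bodies in $\R^3$, but not
in $\R^m$, $m\ge 6$. In every dimension, the non-uniqueness for all $K$
conjectured by J.~Boman occurs only when $D$ is an ellipsoid. The main
tool is a Hardy space model for the transversal Radon transform.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a compactly supported function on $\R^m$, $m\ge 2$, and let
\[
(Rf)(\theta,t)=\int_{x\cdot\theta=t} f,\qquad
(\theta,t)\in S^{m-1}\times\R,
\]
be its Radon transform. The definition extends to the space
$\mathcal E'(\R^m)$ of compactly supported distributions. In tomography,
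$Rf$ is often known only on an open set $U\subset S^{m-1}\times\R$. We
call $U$ a {\it uniqueness set} if the only $f\in\mathcal E'(\R^m)$ with
$Rf=0$ on $U$ is $f=0$. Many particular sets $U$ have been studied; see
\cite{Hel, Na}.

A basic case of incomplete data is the {\it interior problem}. Let
$K\subset D$ be convex bodies, that is, compact convex sets with interior
points. We denote by $N(K,D)$ the space of distributions supported in $D$
whose Radon transform vanishes on the hyperplanes meeting $\inter K$.
Affine images of the well-known radial examples \cite[Section VI.4]{Na}
show that $N(K,D)\neq\{0\}$ if
\begin{equation}\label{ell}
K\subset E\subset D\quad\text{for some ellipsoid } E.
\end{equation}
Boman \cite{Bo1, Bo2} proved that $N(D,D)\neq\{0\}$ only if $D$ is an
ellipsoid. On the other hand, he conjectured \cite{Bo1} that in the plane
the interior problem has nonzero smooth null functions whenever
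$K\subset\inter D$. As far as we recall, a 2026 preprint of H\"agg
\cite{Ha} disproves this conjecture by showing that, for functions on the
plane, non-uniqueness requires an intermediate ellipse. We quote that work
from memory and do not use it. We claim no priority for the planar
criterion.

Three questions arise.

{\bf Question 1.} Which open sets of lines in the plane are uniqueness
sets?

{\bf Question 2.} Is (\ref{ell}) necessary for non-uniqueness when
$m\ge 3$?

{\bf Question 3.} Which convex bodies $D\subset\R^m$ satisfy the
conclusion of Boman's conjecture?

Our coordinates come from Rubin's paper \cite{Ru}. There hyperplanes are
written as graphs, and results are carried from $R$ to Strichartz's {\it
transversal Radon transform} \cite{Str}
\[
(R_Tf)(a,b)=\int_{\R^{m-1}}f(x',a\cdot x'+b)\,dx',
\]
the slopes being equipped with the measure
$\tilde da=(1+|a|^2)^{-m/2}da$. We use this transference as a change of
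variables. The moments of $R_Tf$ in $b$ are polynomials in $a$, and for
$m=2$ the measure $\tilde da/\pi$ is the harmonic measure of the upper
half-plane at the point $i$. Hence $R_Tf$ annihilates an algebra of
functions that are holomorphic in the slope, and Hardy space methods
apply.

\smallskip
\noindent{\bf Main results.} The first theorem answers Question 1.

\begin{theorem}\label{t1}
For an open set $U\subset S^1\times\R$ the following are equivalent.

{\rm (i)} $U$ is not a uniqueness set.

{\rm (ii)} There are bounded self-adjoint operators $X_1,X_2$ on a nonzero
Hilbert space such that $\theta_1X_1+\theta_2X_2-tI$ is invertible for
every $(\theta,t)\in U$.

{\rm (iii)} There is $f\in\mathcal E'(\R^2)$ such that $Rf=0$ on $U$ and
$(Rf)(\theta,\cdot)$ is a probability measure for every $\theta$.
\end{theorem}

If $X_1,X_2$ are numbers, (ii) says that some point of the plane lies on
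no line of $U$. The theorem states that this obvious obstruction becomes
the only one when the coordinates of the point are allowed not to commute.
For example, two Pauli matrices give a pencil that is singular exactly on
the tangents to the unit circle.

The next two theorems concern Question 2. Part (i) of Theorem \ref{t2} is
the planar criterion mentioned above, stated for distributions. We include
it because it follows quickly from Theorem \ref{t1}.

\begin{theorem}\label{t2}
Let $K\subset D$ be convex bodies in $\R^m$. Suppose that

{\rm (i)} $m=2$, or

{\rm (ii)} $m=3$ and both bodies are origin-symmetric.

\noindent Then $N(K,D)\neq\{0\}$ if and only if {\rm (\ref{ell})} holds.
\end{theorem}

In general the answer to Question 2 is negative.

\begin{theorem}\label{t3}
Let $m\ge 6$. There are origin-symmetric convex bodies
$K\subset\inter D$ in $\R^m$, arbitrarily close to the unit ball, such
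that {\rm (\ref{ell})} fails, but some nonzero
$f\in C_c^\infty(\inter D)$ has zero integral over every hyperplane
meeting $K$.
\end{theorem}

The last theorem answers Question 3 and gives exact thresholds in all
dimensions.

\begin{theorem}\label{t4}
Let $D$ be a convex body in $\R^m$, $m\ge2$.

{\rm (i)} $N(K,D)\neq\{0\}$ for all convex bodies $K\subset\inter D$ if
and only if $D$ is an ellipsoid.

{\rm (ii)} If $D$ is the unit ball of $\ell_p^m$, $1\le p\le\infty$, and
$0<r\le1$, then $N(rD,D)\neq\{0\}$ if and only if $r\le m^{-|1/2-1/p|}$.
\end{theorem}

Part (i) contains Boman's theorem, because $N(D,D)\subset N(K,D)$. We do
not know whether (\ref{ell}) is necessary for $m=4,5$, or for
non-symmetric bodies in $\R^3$.

Several ingredients of the proofs are borrowed. The implication
(ii)$\Rightarrow$(iii) in Theorem \ref{t1} is Anderson's Weyl calculus
\cite{An}. In Lemma \ref{model} an operator polynomial is extracted from
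the Wold decomposition of a Hardy space. This device appears in the work
of Agler and Young \cite{AY} on the symmetrized bidisc, and a similar one
in the work of Agler and McCarthy \cite{AM} on distinguished varieties.
The lemma may be viewed as a transcendental relative of the
Helton--Vinnikov theorem \cite{HV}. The splitting into two neutral
subspaces in Section 4 is standard for indefinite inner products
\cite{GLR}.

\smallskip
\noindent{\bf Plan of the paper.} Section 2 fixes the notation and lists
the known facts that we need. In Section 3 supports of transversal Radon
transforms are identified with spectra, and Theorem \ref{t1} is proved.
Section 4 treats the interior problem in the plane and Question 3.
Symmetric bodies are studied in Section 5. Theorem \ref{t3} is proved in
Section 6.

\section{Preliminaries}

\subsection{Notation and auxiliary statements}
We write $h_K(\xi)=\max_{x\in K}x\cdot\xi$ for the support function of
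$K$, $\sigma(A)$ for the spectrum of an operator $A$, and
$\hat f(\xi)=\langle f,e^{ix\cdot\xi}\rangle$. Quadratic forms have real
coefficients.

For $f\in\mathcal E'(\R^m)$ and any $\xi\neq0$, let $(Rf)(\xi,\cdot)$ be
the push-forward of $f$ under $x\mapsto x\cdot\xi$. Its Fourier transform
is $\lambda\mapsto\hat f(\lambda\xi)$. We say that $Rf=0$ on an open set
$U$ if every $(Rf)(\theta,\cdot)$ vanishes on $\{t:(\theta,t)\in U\}$. If
$f$ is continuous, then $Rf$ is continuous, and
\begin{equation}\label{trans}
(R_Tf)(a,b)=(Rf)((-a,1),b),\qquad (Rf)(r\xi,rt)=|r|^{-1}(Rf)(\xi,t).
\end{equation}
These two equalities are the transference formula of \cite{Ru}.

If $\phi$ is a smooth bump function supported in $|x|\le\delta$, then
$R(f*\phi)(\theta,\cdot)$ is the convolution of $(Rf)(\theta,\cdot)$ with
a function supported in $[-\delta,\delta]$. Also $f*\phi\ne0$ if
$f\neq0$, since $\hat f$ and $\hat\phi$ are entire.

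The following facts will be used.

\smallskip
(A) {\it Paley--Wiener--Schwartz theorem} \cite{Ho1, Sch}. An entire
function of exponential type with polynomial growth on $\R^m$ is the
Fourier transform of an element of $\mathcal E'(\R^m)$. An entire function
on $\C$ bounded by $c(1+|s|)^N\exp\max\{\alpha\im s,\beta\im s\}$,
$\alpha\le\beta$, has the form $\langle\nu,e^{-is\tau}\rangle$ for a
distribution $\nu$ supported in $\alpha\le\tau\le\beta$.

(B) {\it Support theorem} \cite{Hel}. If $f\in\mathcal E'(\R^m)$ and
$Rf=0$ on the hyperplanes missing a convex body $D$, then
$\supp f\subset D$.

(C) {\it H\"ormander's theorem} \cite[Theorem 4.4.4]{Ho2}. If $v$ is
continuous and plurisubharmonic on $\C^m$, there is an entire function
$\Phi$ with $\Phi(0)=1$ and
$\int|\Phi|^2e^{-2v}(1+|\zeta|^2)^{-3m}<\infty$.

(D) A continuous function on $\C^m$ that is plurisubharmonic outside a
proper analytic subset is plurisubharmonic.

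(E) A continuous semialgebraic function on a closed ball is H\"older
continuous. This follows from the {\L}ojasiewicz inequality
\cite[Section 2.6]{BCR}.

\subsection{Null functions generated by ellipsoids}
We recall why (\ref{ell}) is sufficient in every dimension.

\begin{lemma}\label{suff}
If {\rm (\ref{ell})} holds, then $N(K,D)\neq\{0\}$. If, moreover,
$E\subset\inter D$, then $N(K,D)$ contains a nonzero function from
$C_c^\infty(\inter D)$.
\end{lemma}

\begin{proof}
Write $h_E(\xi)=x_0\cdot\xi+\sqrt{q(\xi)}$ with a positive definite form
$q$. By (A), the formula
$\hat f(\xi)=e^{ix_0\cdot\xi}\cos\sqrt{q(\xi)}$ defines
$f\in\mathcal E'(\R^m)$. Then $(Rf)(\theta,\cdot)$ consists of two point
masses at $h_E(\theta)$ and $-h_E(-\theta)$, and $f\in N(K,D)$ by (B). For
the second statement, dilate $E$ slightly about $x_0$ and mollify.
\end{proof}

\section{Supports of transversal Radon transforms. Proof of Theorem
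\ref{t1}}

\subsection{An operator model}
Let $v_0,\dots,v_d\in\R^m$, $d\ge1$, be linearly independent, and put
\[
\gamma(a)=v_0+av_1+\dots+a^dv_d,\qquad a\in\R.
\]
For $m=2$ and $\gamma(a)=(-a,1)$ the function $g$ below is $R_Tf$. The
case $d=2$ is needed in Section 5.

\begin{lemma}\label{model}
Let $f$ be continuous and compactly supported, and suppose that
$g(a,b)=(Rf)(\gamma(a),b)$ is not identically zero. Then there is a linear
map $A$ from the span of $v_0,\dots,v_d$ to the bounded self-adjoint
operators on a nonzero Hilbert space such that
\begin{equation}\label{spec}
\supp g=\{(a,b)\in\R^2:\ b\in\sigma(A(\gamma(a)))\}.
\end{equation}
\end{lemma}

\begin{proof}
STEP 1. Let $d\mu=|g(a,b)|\,db\,\tilde da$, where
$\tilde da=da/(1+a^2)$. This is a finite nonzero measure. Put
\[
z=\frac{a-i}{a+i},\qquad w=\frac{b}{(a+i)^d}.
\]
These functions identify $\R^2$ with the part $z\neq1$ of the set
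\[
M=\{(z,w)\in\C^2:\ |z|=1,\ \bar w=z^{-d}w\}.
\]
Since $f$ has compact support, $w$ is bounded on $\supp g$. The algebra
$\mathcal A$ generated by $z,z^{-1},w$ is closed under conjugation on $M$.
By the Stone--Weierstrass theorem it is dense in $L^2(\mu)$.

Let $H$ be the closure in $L^2(\mu)$ of the polynomials in $z$ and $w$.
The moment
\[
m_j(a)=\int g(a,b)\,b^j\,db=\int f(x)\,(x\cdot\gamma(a))^j\,dx
\]
is a polynomial of degree at most $dj$. Thus $m_j(a)(a+i)^{-dj}$ is
bounded and holomorphic in the upper half-plane. As $z=0$ at $a=i$, we get
\[
\iint z^lw^j\,g\,db\,\tilde da
=\int z^l\,\frac{m_j(a)}{(a+i)^{dj}}\,\tilde da=0,\qquad l\ge1,\ j\ge0.
\]
In other words,
\begin{equation}\label{orth}
\int F\,\frac{g}{|g|}\,d\mu=0\qquad\text{for all } F\in zH.
\end{equation}

STEP 2. Put $\HH=H\ominus zH$ and $H_\infty=\bigcap_{l\ge0}z^lH$. The
space $H_\infty$ is invariant under multiplication by $z$, $z^{-1}$ and
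$w$. If $F\in H_\infty$, then (\ref{orth}) shows that $Fg/|g|$ annihilates
$\mathcal A$, whence $F=0$. So $H_\infty=\{0\}$ and
$H=\bigoplus_{l\ge0}z^l\HH$. The union of the spaces $z^{-k}H$ contains
$\mathcal A$, and therefore
\[
L^2(\mu)=\bigoplus_{l\in\mathbb Z}z^l\HH .
\]
In particular, $\HH\neq\{0\}$. We identify $L^2(\mu)$ with the space of
square integrable $\HH$-valued functions of $z$ on the unit circle.

Let $h\in\HH$. Then $wh\in H$, and for $F\in H$,
\[
\langle wh,z^{d+1}F\rangle=\langle h,\bar wz^{d+1}F\rangle
=\langle h,zwF\rangle=0.
\]
Hence $wh=\sum_{l=0}^dz^lW_lh$ with bounded operators $W_l$ on $\HH$.
Since $w$ commutes with $z$, it acts as multiplication by
$W(z)=\sum_{l=0}^dz^lW_l$. The identity $\bar w=z^{-d}w$ gives
$W(z)^*=z^{-d}W(z)$ for $|z|=1$. It follows that
\[
B(a)=(a+i)^d\,W\Big(\frac{a-i}{a+i}\Big)=\sum_{l=0}^da^lB_l
\]
is self-adjoint for all real $a$. So each $B_l$ is self-adjoint. We set
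$A(v_l)=B_l$.

STEP 3. The operators $W(z)$ are normal. If $\chi\in\mathcal A$, then
multiplication by $\chi$ in $L^2(\mu)$ corresponds to the operator
function $\chi(z,W(z))$. By uniform approximation on a compact part of
$M$, the same holds for every $\chi\in C(M)$, and $\chi(z,W(z))$ is norm
continuous in $z$. Consequently $\chi$ vanishes on $\supp\mu$ if and only
if it vanishes on $\{(z,w):w\in\sigma(W(z))\}$. These two closed subsets
of $M$ therefore coincide. Their parts with $z\ne1$ give (\ref{spec}).
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
(i)$\Rightarrow$(ii). Let $f\neq0$ and $Rf=0$ on $U$. Put $f_k=f*\phi_k$,
where $\phi_k$ is a bump function supported in $|x|\le1/k$. Then
$R_Tf_k\not\equiv0$. Lemma \ref{model} and (\ref{trans}) give linear maps
$A_k$ from $\R^2$ to the self-adjoint operators on spaces $\HH_k$ such
that
\[
t\in\sigma(A_k(\theta))\ \Longrightarrow\ (\theta,t)\in\supp Rf_k
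\]
for $\theta_2\neq0$. The spectrum of a self-adjoint operator depends
continuously on the operator, so this also holds for $\theta_2=0$. In
particular, the norms $\|A_k(\theta)\|$ are uniformly bounded.

If $(\theta,t)\in U$, then all $Rf_k$ with large $k$ vanish in a fixed
neighbourhood of $(\theta,t)$. Hence the norms of $(A_k(\theta)-tI)^{-1}$
are bounded for large $k$. Consider the $C^*$-algebra of bounded sequences
of operators on the spaces $\HH_k$, modulo sequences tending to zero in
norm. It is nonzero and unital. Let $X_j$ be the class of $(A_k(e_j))_k$.
Then $\theta_1X_1+\theta_2X_2-tI$ is invertible for $(\theta,t)\in U$. A
unital representation of the algebra on a Hilbert space gives (ii).

(ii)$\Rightarrow$(iii). Put $A(\zeta)=\zeta_1X_1+\zeta_2X_2$ for
$\zeta\in\C^2$, and fix a unit vector $v$. By the Lie product formula,
$\|e^{iA(\zeta)}\|\le e^{\|A(\im\zeta)\|}$. By (A), there is
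$f\in\mathcal E'(\R^2)$ with
$\hat f(\xi)=\langle e^{iA(\xi)}v,v\rangle$. Then $(Rf)(\theta,\cdot)$ is
the spectral measure of $A(\theta)$ at $v$. It is a probability measure
carried by $\sigma(A(\theta))$.

The implication (iii)$\Rightarrow$(i) is obvious. \hfill$\square$

\section{The interior problem in the plane and Boman's conjecture}

\subsection{Proof of Theorem \ref{t2}(i)}
By Lemma \ref{suff}, only necessity has to be proved. We may assume that
$0\in\inter K$. Apply Theorem \ref{t1} to the set of lines that meet
$\inter K$ or miss $D$. We obtain a pencil $A(\xi)=\xi_1X_1+\xi_2X_2$ on a
space $\HH$ such that, for $\xi\neq0$,
\begin{equation}\label{gap}
tI-A(\xi)\ \text{ is invertible if } 0\le t<h_K(\xi),\qquad
A(\xi)\le h_D(\xi)I.
\end{equation}

The operator $T=X_1^{-1}X_2$ has no real spectrum, because $X_2-aX_1$ is
invertible for real $a$. Let $P_\pm$ be the Riesz projections of $T$ for
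the upper and lower half-planes, and let $\HH_\pm$ be their ranges. From
$X_1T=T^*X_1$ we get $X_1P_\pm=P_\mp^*X_1$. Hence
$\langle X_1u,v\rangle=0$ when $u,v$ both lie in $\HH_+$ or both lie in
$\HH_-$. The same holds for $X_2=X_1T$, since $T$ preserves $\HH_\pm$.
Both subspaces are nonzero, as $X_1\neq0$.

The map $J(u_+,u_-)=u_++u_-$ from the orthogonal sum $\HH_+\oplus\HH_-$ to
$\HH$ is invertible. By the preceding paragraph,
\begin{equation}\label{block}
J^*(tI-A(\xi))J=\begin{pmatrix} tI& Z^*\\ Z& tI\end{pmatrix},
\end{equation}
where $Z=Z(\xi,t):\HH_+\to\HH_-$ is linear in $(\xi,t)\in\R^3$. Fix a unit
vector $v\in\HH_+$ and consider the quadratic form
\[
Q(\xi,t)=t^2-\|Z(\xi,t)v\|^2 .
\]

If $t\ge h_D(\xi)$, then (\ref{block}) is nonnegative. So $\|Z\|\le t$ and
$Q\ge0$. At $(\xi,t)=(0,1)$ the operator (\ref{block}) is positive and
invertible, so $Q(0,1)>0$.

If $0\le t<h_K(\xi)$, then (\ref{block}) is invertible, and so is
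$Z^*Z-t^2I$. (Square (\ref{block}) if $t=0$, and take the Schur complement
if $t>0$.) The operator $Z^*Z-t^2I$ is positive at $t=0$, so by continuity
it stays positive on the whole interval. Thus $Q<0$ there.

Completing the square, we obtain
\[
Q(\xi,t)=Q(0,1)\,[(t-x_0\cdot\xi)^2-q(\xi)],
\]
where $q$ is positive definite because $Q(\xi,0)<0$. The only positive
root in $t$ is $x_0\cdot\xi+\sqrt{q(\xi)}$, and it lies in
$[h_K(\xi),h_D(\xi)]$. This root is the support function of the required
ellipse. \hfill$\square$

\subsection{Proof of Theorem \ref{t4}(i)}
If $D$ is an ellipsoid, apply Lemma \ref{suff}. Conversely, let
$0\ne f\in N(K,D)$. For a two-dimensional subspace $V$, the orthogonal
push-forward of $f$ to $V$ belongs to $N(K|V,D|V)$, where $K|V$ and $D|V$
are the projections. It is nonzero if $\hat f\not\equiv0$ on $V$, which is
true for a dense set of $V$. By Theorem \ref{t2}(i) and compactness, there
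is an ellipse between $K|V$ and $D|V$ for every $V$.

Now let $K$ increase to $D$. Then every $D|V$ is an ellipse. So the odd
part of $h_D$ is additive, and the square of the even part satisfies the
parallelogram law. Hence $h_D$ is a linear function plus the square root
of a positive definite form, and $D$ is an ellipsoid. \hfill$\square$

\section{Symmetric bodies}

In this section $K\subset D$ are origin-symmetric. Suppose that
$N(K,D)\neq\{0\}$. By mollification, $N((1-\delta)K,(1+\delta)D)$ contains
a nonzero smooth function for every small $\delta>0$. The conclusions to
be proved are preserved as $\delta\to0$. We may therefore assume that
$N(K,D)$ contains a nonzero continuous function $f$.

\subsection{Quadratic forms on planes and cones}
We call $C\subset\R^m$ {\it admissible} if it is a two-dimensional
subspace, or if $m=3$ and $C$ is the zero set of a nonzero quadratic form.

\begin{lemma}\label{sel}
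There are continuous even functions $\alpha,\beta$ on $\R^m$, homogeneous
of degree $2$, with $h_K^2\le\alpha\le\beta\le h_D^2$ and the following
property. If $C$ is admissible, $\omega\in C$, and
$\alpha(\omega)\le s\le\beta(\omega)$, then there is a quadratic form $q$
such that
\begin{equation}\label{selq}
q(\omega)=s,\qquad \alpha\le q\le\beta\ \text{ on } C.
\end{equation}
\end{lemma}

\begin{proof}
STEP 1. The set $G$ of all $\xi\ne0$ with $(Rf)(\xi,\cdot)\not\equiv0$ is
open and dense. For $\xi\in G$, let $\alpha_0(\xi)$ and $\beta_0(\xi)$ be
the infimum and the supremum of $\{t^2:(Rf)(\xi,t)\neq0\}$. Both functions
are semicontinuous and lie between $h_K^2$ and $h_D^2$. By Baire's
theorem, the set $G_0$ of their common points of continuity is dense. It
is invariant under multiplication by nonzero reals.

Let $C$ be a plane or a nondegenerate quadratic cone in $\R^3$, and
suppose that $C$ meets $G_0$. Apart from one line, which we are free to
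choose, $C$ consists of the multiples of $\gamma(a)$, where $\gamma$ is as
in Section 3 with $d=1$ or $d=2$. Choose the omitted line so that the
others still meet $G_0$, and let $A$ be given by Lemma \ref{model}. If
$\xi\in G_0$ is a multiple of some $\gamma(a)$, then (\ref{spec}) and the
continuity of $\alpha_0,\beta_0$ at $\xi$ give
\begin{equation}\label{ext}
\inf_{\|v\|=1}\|A(\xi)v\|^2=\alpha_0(\xi),\qquad
\sup_{\|v\|=1}\|A(\xi)v\|^2=\beta_0(\xi).
\end{equation}

STEP 2. Apply this to a plane containing two points $\xi,\xi'\in G_0$,
omitting a line through neither of them. On this plane $\|A\|\le h_D$ by
(\ref{spec}). So (\ref{ext}) shows that each of $\sqrt{\alpha_0}$ and
$\sqrt{\beta_0}$ varies by at most $h_D(\xi-\xi')$ between $\xi$ and
$\xi'$. Hence the restrictions of $\alpha_0,\beta_0$ to $G_0$ extend to
continuous functions $\alpha,\beta$ on $\R^m$. The set $\{Rf\neq0\}$ is
open and $G_0$ is dense. Therefore $\alpha(\xi)\le t^2\le\beta(\xi)$
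whenever $(Rf)(\xi,t)\neq0$.

STEP 3. Let $C$ be as in Step 1 and $\omega\in C\cap G_0$. Omit a line not
containing $\omega$. By (\ref{spec}) and Step 2, each form
$\|A(\cdot)v\|^2$, $\|v\|=1$, lies between $\alpha$ and $\beta$ on $C$.
The restrictions to $C$ of all forms with this property make up a compact
convex set. Together with (\ref{ext}) this gives (\ref{selq}). If
$0\ne\omega\notin G_0$, choose rotations $\rho_k\to I$ with
$\rho_k\omega\in G_0$, apply the result to $\rho_kC$, and pass to the
limit. The case $\omega=0$ follows from any other.

Every remaining admissible set lies in the union of two planes in $\R^3$.
Choose a form on a plane containing $\omega$. Then choose a form on the
other plane with the same values on the common line. The two are
restrictions of one form on $\R^3$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}(ii)}
It suffices to find a quadratic form between $\alpha$ and $\beta$ on
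$\R^3$, since it is then the squared support function of an ellipsoid. Put
\[
\e=\min_q\,\max_{S^2}\,\max\{\alpha-q,\ q-\beta\},
\]
and suppose that $\e>0$. Subtract a minimizing form from $\alpha$ and
$\beta$; this preserves (\ref{selq}). Then $\alpha\le\e$ and
$\beta\ge-\e$ on $S^2$. The subsets $S_+=\{\beta=-\e\}$ and
$S_-=\{\alpha=\e\}$ of $S^2$ are symmetric, and they are disjoint because
$\alpha\le\beta$.

No form is negative on $S_+$ and positive on $S_-$, for a small multiple
of it would reduce $\e$. By the separation theorem there is a relation
\begin{equation}\label{rel}
\sum_{j=1}^n\mu_j\,\theta_j\otimes\theta_j=0,\qquad \mu_j\neq0,\quad
\theta_j\in S_{\operatorname{sgn}\mu_j}.
\end{equation}
Take $n$ minimal. Then the tensors $\theta_j\otimes\theta_j$ satisfy no
other linear relation, up to a factor. So their span has dimension
$n-1\le6$.

If $n\le6$, all $\theta_j$ lie in one admissible set. A form $q$ from
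Lemma \ref{sel} then gives
$0=\sum\mu_jq(\theta_j)\le-\e\sum|\mu_j|$, which is absurd.

Let $n=7$. There are quadratic forms $t_1,\dots,t_7$ such that
\[
\omega\otimes\omega=\sum_{j=1}^7t_j(\omega)\,\mu_j\,
\theta_j\otimes\theta_j,\qquad\omega\in\R^3.
\]
Suppose that at some $\omega\in S^2$ the minimum of $t_j(\omega)$ is
attained by two indices. Subtracting a multiple of (\ref{rel}), we get
\[
\omega\otimes\omega=\sum c_j\,\theta_j\otimes\theta_j,\qquad
c_j\mu_j\ge0,
\]
with at most five nonzero terms. Some nonzero form vanishes at the
corresponding points $\theta_j$, and hence at $\omega$. Lemma \ref{sel}
with $s=\beta(\omega)$ yields
\[
-\e\le\beta(\omega)=\sum c_j\,q(\theta_j)\le-\e\sum|c_j|.
\]
Taking traces gives $\sum c_j=1$, so all $c_j\ge0$. Since
$\omega\otimes\omega$ has rank one, $\omega=\pm\theta_j$ for some $j$.

Thus the minimizing index is unique on the connected set
$S^2\setminus\{\pm\theta_1,\dots,\pm\theta_7\}$. It is therefore a
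constant $k$ there, and $t_k=\min_jt_j$ on all of $S^2$. On the other
hand, $t_j(\theta_j)-t_l(\theta_j)=1/\mu_j$ for $l\ne j$. So if $\mu_j<0$,
then $j$ is the only minimizing index at $\theta_j$. Hence only $\mu_k$
can be negative. Now (\ref{rel}) expresses $\theta_k\otimes\theta_k$ as a
positive combination of the other tensors. This forces
$\theta_j=\pm\theta_k$ for all $j$ and contradicts
$S_+\cap S_-=\emptyset$. \hfill$\square$

\subsection{Proof of Theorem \ref{t4}(ii)}
If $r\le m^{-|1/2-1/p|}$, then a Euclidean ball lies between $rD$ and $D$,
and Lemma \ref{suff} applies. For the converse, use Lemma \ref{sel} on a
plane containing $\xi$ and $\xi'$, with $\omega=\xi$. The parallelogram
law for $q$ gives
\begin{align*}
\alpha(\xi+\xi')+\alpha(\xi-\xi')&\le2\alpha(\xi)+2\beta(\xi'),\\
\beta(\xi+\xi')+\beta(\xi-\xi')&\ge2\beta(\xi)+2\alpha(\xi').
\end{align*}
Iterating, we obtain
\[
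2^{-m}\!\!\sum_{s\in\{\pm1\}^m}\!\!\alpha(s)\le\sum_{j=1}^m\beta(e_j),
\qquad
2^{-m}\!\!\sum_{s\in\{\pm1\}^m}\!\!\beta(s)\ge\sum_{j=1}^m\alpha(e_j).
\]
Here $r^2h_D^2\le\alpha\le\beta\le h_D^2$, $h_D(e_j)=1$, and
$h_D(s)=m^{1-1/p}$. Hence $r^2m^{2-2/p}\le m$ and $r^2m\le m^{2-2/p}$, as
required. \hfill$\square$

\section{Non-uniqueness without an ellipsoid}

We first construct a plurisubharmonic function that agrees with imaginary
parts of quadratic forms on fourteen complex lines, although no single
form has the values involved. H\"ormander's theorem then converts it into
a null function.

\subsection{Nine quadratic forms}
Write $\zeta=(x,y)\in\C^3\times\C^3$ and $\Delta_j=x_j^2-y_j^2$. We assign
the {\it label} $0$ to the vectors $(s,0)$ and $(0,s)$, $s\in\{\pm1\}^3$,
and the label $1$ to the vectors $(e_j,\pm e_j)$, $j=1,2,3$. Every
quadratic form $p$ on $\R^6$ satisfies
\begin{equation}\label{id}
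\frac12\sum_{j,\pm}p(e_j,\pm e_j)=\frac18\sum_s\,[p(s,0)+p(0,s)],
\end{equation}
since both sides equal its trace. So the labels are not the values of a
quadratic form.

If $\{n,j,l\}=\{1,2,3\}$ and $j<l$, we say that the forms
\[
x_jy_l,\qquad x_ly_j,\qquad \Delta_j-\Delta_l
\]
have {\it type} $n$. Denote the nine forms so obtained by $q_1,\dots,q_9$,
and let $Q=(q_1,\dots,q_9)$. If $q_k$ has type $n$, put
\[
L_k=x_1^2+x_2^2+x_3^2-3x_n^2.
\]

\begin{lemma}\label{nine}
{\rm (i)} The zero set $\mathcal Z$ of $Q$ in $\C^6$ is the union of the
complex lines spanned by the labelled vectors. At each labelled vector
$dQ$ has rank $5$.

{\rm (ii)} At each labelled vector and for each $k$, either $L_k$ equals
the label, or $q_k$ vanishes together with its gradient.
\end{lemma}

\begin{proof}
Let $Q(x,y)=0$. If $y=0$, then $x_1^2=x_2^2=x_3^2$, and similarly if
$x=0$. If $x\neq0$ and $y\neq0$, the monomials force both vectors to be
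multiples of the same $e_j$, and then $\Delta_j=0$.

At $(s,0)$ the differentials of the $q_k$ span $dy_1,dy_2,dy_3$ and the
differences $s_j\,dx_j-s_l\,dx_l$. The point $(0,s)$ is similar. At
$(e_j,\pm e_j)$ they span $dx_l$ and $dy_l$ for $l\neq j$, together with
$dx_j\mp dy_j$. This proves (i).

If $q_k$ has type $n$, then $L_k$ equals the label except at
$(e_n,\pm e_n)$. Since $q_k$ does not involve $x_n$ or $y_n$, (ii)
follows.
\end{proof}

\subsection{A plurisubharmonic function}

\begin{lemma}\label{psh}
There are $\e>0$ and a continuous semialgebraic plurisubharmonic function
$u$ on $\C^6$, with $u(r\zeta)=r^2u(\zeta)$ for real $r$, such that
\begin{equation}\label{ind}
u(\lambda\xi)=\max\{\alpha_0(\xi)\im\lambda^2,\ \beta_0(\xi)\im\lambda^2\},
\qquad\lambda\in\C,\quad\xi\in\R^6.
\end{equation}
Here $\alpha_0\le\beta_0$ are continuous, even and homogeneous of degree
$2$, and at each labelled vector both equal $\e$ times the label.
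\end{lemma}

\begin{proof}
STEP 1. For $w\in\C^9$ and $1\le k\le9$, put
$P_k(w)=w_k^2+\sum_{l=1}^9w_l^2$ and
\begin{equation}\label{Vk}
V_k(w)=\max\{\im\tau:\ (\tau^2-P_k(w))^2=P_k(w)\,w_l^2\
\text{ for some } l\}.
\end{equation}
The roots $\tau$ occur in pairs $\pm\tau$, and they are multiplied by
$\lambda$ when $w$ is. The function $V_k$ is continuous and nonnegative.
Outside the discriminant sets it is locally a maximum of pluriharmonic
functions, so it is plurisubharmonic by (D).

If $P_k(w)=0$, all roots vanish. If $w$ is real, all roots are real,
because $w_l^2\le P_k(w)$. Conversely, suppose that all roots are real.
Then $P_k(w)\ge0$, being the mean of the two values of $\tau^2$, and
$P_k(w)w_l^2\ge0$ for every $l$. Thus
\[
\{V_k=0\}=\R^9\cup\{P_k=0\}.
\]

The forms $P_k$ have no common nonzero root, and none of them has a
nonzero real root. So $V=\max_lV_l$ is positive on
$\{P_k=0\}\setminus\{0\}$, whereas $V_k=0$ there. By compactness and
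homogeneity there are $c>0$ and $0<\eta<1/2$ such that, for every $k$,
\begin{equation}\label{dom}
|P_k(w)|\le2\eta|w|^2\quad\Longrightarrow\quad
V_k(w)\le c|w|,\quad V(w)\ge2c|w|.
\end{equation}

STEP 2. On the open set $\Omega_k=\{|P_k(Q)|>\eta|Q|^2\}\subset\C^6$
define
\[
\psi_k=\frac{q_k^2L_k+\sum_{l=1}^9q_l^2L_l}{P_k(Q)}.
\]
This function is holomorphic and homogeneous of degree $2$. By
(\ref{dom}), the sets $\Omega_k$ cover $\C^6\setminus\mathcal Z$.

Fix one of the lines of $\mathcal Z$, and let $L$ be one of the forms
$L_l$ that takes the value of the label at the corresponding vector. Let
$\zeta$ be a unit vector at a small distance $\rho$ from this line. By
Lemma \ref{nine}(i), $|Q(\zeta)|$ is comparable to $\rho$. By Lemma
\ref{nine}(ii), $q_l^2(L_l-L)=O(\rho^3)$ for every $l$. Hence
\begin{equation}\label{near}
\psi_k-L=O(\rho)\qquad\text{on }\Omega_k.
\end{equation}
On the rest of the unit sphere $|Q|$ is bounded below, and $\psi_k$ is
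bounded on $\Omega_k$. By homogeneity there is a constant $c_1$ such that
\begin{equation}\label{diff}
|\psi_k-\psi_l|\le c_1|Q|\qquad\text{on }\Omega_k\cap\Omega_l.
\end{equation}

STEP 3. Fix $0<\e<c/c_1$. Put $u_k=V_k(Q)+\e\im\psi_k$ on $\Omega_k$, and
\[
u(\zeta)=\max\{u_k(\zeta):\ \zeta\in\Omega_k\},\qquad
\zeta\notin\mathcal Z.
\]
Suppose that $\zeta\in\Omega_k$ and $|P_k(Q)|\le2\eta|Q|^2$ at $\zeta$.
Choose $l$ with $V_l(Q)=V(Q)$. By (\ref{dom}), $\zeta\in\Omega_l$, and by
(\ref{dom}) and (\ref{diff}),
\[
u_l(\zeta)-u_k(\zeta)\ge(c-\e c_1)\,|Q(\zeta)|>0.
\]
So such an index $k$ never attains the maximum. Consequently, near any
point $\zeta_0\notin\mathcal Z$, the function $u$ is the maximum of those
$u_k$ for which $|P_k(Q)|\ge2\eta|Q|^2$ at $\zeta_0$. All of these are
defined near $\zeta_0$. Thus $u$ is continuous and plurisubharmonic
outside $\mathcal Z$.

By (\ref{near}), $u$ extends continuously to $\mathcal Z$, and it equals
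$\e\im L$ on each line of $\mathcal Z$. By (D), the extension is
plurisubharmonic. It is clearly semialgebraic and homogeneous.

Finally, let $\xi\in\R^6\setminus\mathcal Z$ and $\lambda\neq0$. Then
$\lambda\xi\in\Omega_k$ for all $k$. So $u(\lambda\xi)$ is the largest of
the numbers $(\tau+\e\psi_k(\xi))\im\lambda^2$, where $\tau$ runs over the
roots in (\ref{Vk}) with $w=Q(\xi)$. The coefficients
$\tau+\e\psi_k(\xi)$ are real. This gives (\ref{ind}) with
\[
\alpha_0(\xi)=-u(e^{-i\pi/4}\xi),\qquad\beta_0(\xi)=u(e^{i\pi/4}\xi).
\]
On $\mathcal Z$ the assertions follow from the equality $u=\e\im L$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
We regard $u,\alpha_0,\beta_0$ as functions of $m$ variables that depend
only on the first six.

STEP 1. {\it The bodies.} Choose smooth even functions $\alpha_1,\beta_1$
on $\R^m\setminus\{0\}$, homogeneous of degree $2$, such that
\[
\alpha_0-\e/5<\alpha_1<\alpha_0,\qquad\beta_0<\beta_1<\beta_0+\e/5
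\qquad\text{on } S^{m-1}.
\]
For small $\delta>0$ the formulas
\[
h_K^2=|\xi|^2+\delta\alpha_1,\qquad h_D^2=|\xi|^2+\delta\beta_1
\]
define origin-symmetric convex bodies $K\subset\inter D$. They tend to the
unit ball as $\delta\to0$.

Suppose that (\ref{ell}) holds. Then the centred ellipsoid
$\frac12(E+(-E))$ also lies between $K$ and $D$. So there is a quadratic
form $p$ with $\alpha_1\le p\le\beta_1$. For this form the left-hand side
of (\ref{id}) is at least $3\e-6\e/5$, and the right-hand side is at most
$6\e/5$. This is a contradiction.

STEP 2. {\it An entire function of order two.} Put
\[
v(\zeta)=\im(\zeta\cdot\zeta)+\delta u(\zeta),\qquad
\alpha=|\xi|^2+\delta\alpha_0,\qquad\beta=|\xi|^2+\delta\beta_0.
\]
We take $\delta$ so small that $1/2\le\alpha\le\beta\le2$ on $S^{m-1}$.
Let $\Phi$ be given by (C). Since $v$ is even, we may replace $\Phi$ by
its even part. By (E) and homogeneity, there is $N_0$ such that the
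oscillation of $v$ on the ball with centre $\zeta$ and radius
$(1+|\zeta|)^{-N_0}$ is bounded uniformly in $\zeta$. The mean value
inequality on this ball gives
\begin{equation}\label{grow}
|\Phi(\zeta)|\le c_2(1+|\zeta|)^Ne^{v(\zeta)}
\end{equation}
for some $c_2$ and $N$.

For $\theta\in S^{m-1}$, the function $s\mapsto\Phi(\sqrt s\,\theta)$ is
entire. By (\ref{ind}), (\ref{grow}) and (A),
\[
\Phi(\sqrt s\,\theta)=\langle\nu_\theta,e^{-is\tau}\rangle,\qquad
\supp\nu_\theta\subset[\alpha(\theta),\beta(\theta)].
\]
For real $s$ the bound (\ref{grow}) is polynomial, uniformly in $\theta$.
So the distributions $\nu_\theta$ are uniformly bounded in a fixed
$C^k$-dual norm. Let $\Phi=\sum_j\Phi_{2j}$ be the expansion into
homogeneous polynomials. Then
$\langle\nu_\theta,\tau^j\rangle=i^jj!\,\Phi_{2j}(\theta)$.

STEP 3. {\it The null function.} Define
\[
F(\zeta)=\sum_{j=0}^\infty\frac{(-i)^jj!}{(2j)!}\,\Phi_{2j}(\zeta).
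\]
By (\ref{grow}) and Cauchy's estimates,
$|\Phi_{2j}(\zeta)|\le c_3^{j+1}|\zeta|^{2j}/j!$. So $F$ is entire of
exponential type, and $F(0)=1$. Moreover,
\[
F(\lambda\theta)=\langle\nu_\theta,\cos(\lambda\sqrt\tau)\rangle,\qquad
\lambda\in\R,\quad\theta\in S^{m-1}.
\]
By Step 2, this shows that $F$ has polynomial growth on $\R^m$. By (A),
$F=\hat f_0$ for some nonzero $f_0\in\mathcal E'(\R^m)$. The same formula
shows that $(Rf_0)(\theta,\cdot)$ is the mean of the images of
$\nu_\theta$ under $\tau\mapsto\pm\sqrt\tau$. It is therefore supported in
$\alpha(\theta)\le t^2\le\beta(\theta)$.

On $S^{m-1}$ we have $h_K^2<\alpha\le\beta<h_D^2$. Let $f$ be the
convolution of $f_0$ with a bump function of sufficiently small support.
Then $f$ is smooth and nonzero, and $Rf$ vanishes on the hyperplanes
meeting $K$. By (B), $\supp f\subset\inter D$. \hfill$\square$

\begin{remark}
Theorem \ref{t1} does not extend to $\R^m$, $m\ge6$. Let $U$ be the set of
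hyperplanes that meet $\inter K$ or miss $D$, for the bodies just
constructed. It is not a uniqueness set. If the analogue of (ii) or (iii)
held for $U$, then $\|\sum_j\theta_jX_jv\|^2$ with $\|v\|=1$, or the
second moment of $(Rf)(\theta,\cdot)$, would be a quadratic form between
$h_K^2$ and $h_D^2$. Step 1 excludes this.
\end{remark}

\begin{thebibliography}{GLR}

\bibitem[AM]{AM} J. Agler and J. E. McCarthy, \textit{Distinguished
varieties}, Acta Math. \textbf{194} (2005), 133--153.

\bibitem[AY]{AY} J. Agler and N. J. Young, \textit{A model theory for
$\Gamma$-contractions}, J. Operator Theory \textbf{49} (2003), 45--60.

\bibitem[An]{An} R. F. V. Anderson, \textit{The Weyl functional calculus},
J. Funct. Anal. \textbf{4} (1969), 240--267.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, and M.-F. Roy, Real algebraic
geometry, Springer, 1998.

\bibitem[Bo1]{Bo1} J. Boman, \textit{A hypersurface containing the support
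of a Radon transform must be an ellipsoid. I: The symmetric case}, J.
Geom. Anal. \textbf{31} (2021), 2726--2741.

\bibitem[Bo2]{Bo2} \bysame, \textit{A hypersurface containing the support
of a Radon transform must be an ellipsoid. II: The general case}, J.
Inverse Ill-Posed Probl. \textbf{29} (2021), 351--367.

\bibitem[GLR]{GLR} I. Gohberg, P. Lancaster, and L. Rodman, Indefinite
linear algebra and applications, Birkh\"auser, 2005.

\bibitem[Ha]{Ha} C. H\"agg, preprint on an ellipse criterion for the
planar interior Radon problem, 2026 (quoted from memory; not verified).

\bibitem[Hel]{Hel} S. Helgason, The Radon transform, second edition,
Birkh\"auser, 1999.

\bibitem[HV]{HV} J. W. Helton and V. Vinnikov, \textit{Linear matrix
inequality representation of sets}, Comm. Pure Appl. Math. \textbf{60}
(2007), 654--674.

\bibitem[Ho1]{Ho1} L. H\"ormander, The analysis of linear partial
differential operators I, second edition, Springer, 1990.

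\bibitem[Ho2]{Ho2} \bysame, An introduction to complex analysis in several
variables, third edition, North-Holland, 1990.

\bibitem[Na]{Na} F. Natterer, The mathematics of computerized tomography,
Wiley, 1986.

\bibitem[Ru]{Ru} B. Rubin, \textit{The Radon transform on the Heisenberg
group and the transversal Radon transform}, J. Funct. Anal. \textbf{262}
(2012), 234--272.

\bibitem[Sch]{Sch} L. Schwartz, Th\'eorie des distributions, Hermann,
1966.

\bibitem[Str]{Str} R. S. Strichartz, \textit{$L^p$ harmonic analysis and
Radon transforms on the Heisenberg group}, J. Funct. Anal. \textbf{96}
(1991), 350--406.

\end{thebibliography}

\end{document}
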